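\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{assA}{Assumption (A')}
\newtheorem*{assD}{Assumption (D)}
\newtheorem*{assG}{Assumption (G)}
\newtheorem*{assJ}{Assumption (J)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\interior}{int}

\title{Quasi-stationarity of diffusions absorbed at rough moving boundaries}
\author{Claude}
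\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study uniformly elliptic diffusions, in any dimension, conditioned to stay in a bounded moving domain. We prove the Champagnat--Villemonais condition, and a stronger two-sided inequality, without any modulus of continuity in time, provided that the domains at nearby times have common inward directions and a common core. This covers all motions of a convex set between two fixed balls and all uniformly continuous rigid motions of a Lipschitz domain. Without common directions a modulus $\omega$ is needed, and the sharp condition is $\int_0\omega(h)^4h^{-2}dh<\infty$. In the first setting we also show that a quasi-limiting distribution exists if and only if the time shifts of the absorbing set converge, and that a quasi-ergodic distribution exists whenever their empirical measure converges.
\end{abstract}

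\tableofcontents

\section{Introduction}

Let $X$ be a time-homogeneous diffusion on $\R^d$, that is, a process with continuous paths which is strong Markov for its usual right-continuous filtration $(\cF_t)$. Under $\P_{s,x}$ it starts from $x$ at time $s$, and $\P_x:=\P_{0,x}$. A \emph{moving boundary} is a closed set $A\subset\R\times\R^d$. Its complement is denoted by $E$ and the sections at time $t$ by $A_t$ and $E_t$. We always assume that $E_t$ is non-empty and connected. A boundary given only for $t\ge0$ is extended by $A_t=A_0$ for $t<0$. Under $\P_{s,x}$, the absorption time is
$$\tau=\tau_A:=\inf\{t\ge s: X_t\in A_t\}.$$
For $s\le t$, $f$ bounded and measurable, and $\mu$ in the set $\cM_1(E_s)$ of probability measures on $E_s$, put
$$P_{s,t}f(x):=\E_{s,x}[f(X_t)\1_{\tau>t}],\qquad \phi_{t,s}(\mu):=\P_{s,\mu}(X_t\in\cdot\mid\tau>t).$$

\begin{definition}
\begin{enumerate}[i)]
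\item The \emph{$Q$-process} is the family of laws $\Q_{s,x}$ obtained, on each bounded time interval, as the limit of $\P_{s,x}(\,\cdot\mid\tau>T)$ when $T\to\infty$.
\item A \emph{quasi-limiting distribution} is a weak limit of $\phi_{t,0}(\mu)$ as $t\to\infty$.
\item A \emph{quasi-ergodic distribution} is a weak limit of $\frac1t\int_0^t\P_\mu(X_s\in\cdot\mid\tau>t)\,ds$ as $t\to\infty$.
\end{enumerate}
\end{definition}

These objects were studied for moving boundaries by O\c{c}afrain. In \cite{O20} he obtains them from a time-inhomogeneous form (A') of the conditions of Champagnat and Villemonais \cite{CV16,CV18}, recalled in Section 2. He finds a quasi-ergodic distribution for periodic boundaries, and a quasi-limiting distribution for boundaries which decrease fast enough to a limit. Asymptotically periodic boundaries are treated in \cite{O23}. The difficulty is to verify (A'). In \cite{O20} this is done for a class of one-dimensional diffusions and $\mathcal C^1$ boundaries which are periodic or decreasing.

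In higher dimension, estimates of this type are known for fixed domains. See \cite{CCV18} for smooth domains, and \cite{DMV18,HPS07} for time-dependent coefficients, the latter in Lipschitz domains. For moving domains the natural tool is the parabolic boundary Harnack principle, whose classical setting is a boundary which is Lipschitz in space and $\frac12$-H\"older in time \cite{K72,FSY99}. De Silva and Savin \cite{DS22} lowered the time exponent to any number above $\frac13$. The recent construction of conditioned diffusions with boundary endpoints by Ishitani \cite{I26} also assumes a motion of order at most $\sqrt h$ in time $h$ near the endpoints. All these results exclude a domain carried along a Brownian path. Those based on a modulus of continuity also exclude jumps, and no such modulus can be available for a family of arbitrarily fast oscillations.

We show that, under a natural geometric condition, (A') needs no modulus of continuity in time at all (Theorem \ref{thm1}). Without that condition the critical H\"older exponent is $\frac14$ (Theorem \ref{thm2}). We then characterize the existence of a quasi-limiting distribution and prove a general quasi-ergodic theorem (Theorem \ref{thm3}). Our inequality is global in space: it concerns functions vanishing on the whole lateral boundary, and we make no claim about the local principle of \cite{DS22}.

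The obstacle is that, without time regularity, the distance of a point to the boundary says nothing about the length of a Harnack chain joining it to the interior. The boundary may be about to sweep over the point. We therefore build the chains along the trajectory of the diffusion. A surviving trajectory has avoided the boundary, and pushing it slowly inwards turns it into the axis of a tube contained in $E$. The resulting estimate is then used in a version of the box method of Bass and Burdzy \cite{BB91,BB92}.

The results are stated in Section 2. Section 3 proves the mixing estimates and Section 4 the limit theorems. Section 5 contains the examples, including the one which shows that $\frac14$ is critical.

\section{Assumptions and general results}

Write $d_t(x):=\dist(x,A_t)$. The total variation norm is $\|\mu\|_{TV}=\sup_{|f|\le1}|\mu(f)|$. The condition used in \cite{O20} is the following.

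\begin{assA}
There are $t_0,c_1,c_2>0$ and measures $\nu_s\in\cM_1(E_s)$ such that, for all $s\le t$ and $x\in E_s$,
$$\text{\rm(A'1)}\quad \phi_{s+t_0,s}(\delta_x)\ge c_1\nu_{s+t_0},\qquad\qquad \text{\rm(A'2)}\quad \P_{s,\nu_s}(\tau>t)\ge c_2\P_{s,x}(\tau>t).$$
\end{assA}

Only two interior properties of the diffusion will be used.

\begin{assD}
There is $\Lambda\ge2$ such that:
\begin{enumerate}[\rm(D1)]
\item $\P_x(\sup_{t\le h}|X_t-x|\ge r)\le\Lambda e^{-r^2/(\Lambda h)}$ for all $x$, all $r>0$ and $0<h\le1$;
\item if $0<r\le1$, $|x-y|\le r$ and $Z$ is the exit point of $(t,X_t)$ from $(-\infty,4r^2)\times B(x,2r)$, then $\P_{r^2,y}(Z\in\cdot)\le\Lambda\,\P_{0,x}(Z\in\cdot)$.
\end{enumerate}
\end{assD}

Condition (D2) is the parabolic Harnack inequality. Assumption (D) holds for the generator $\sum a_{ij}\partial_{ij}+b\cdot\nabla$ with $a$ bounded, continuous and uniformly elliptic and $b$ bounded and measurable \cite{KS81}. It also holds for $\mathrm{div}(a\nabla)$ with $a$ symmetric, bounded, measurable and uniformly elliptic \cite{M64,A67}.

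The main geometric assumption says that, over short periods, all the sections can be pushed inwards by the same map.

\begin{assG}
There are $L\ge1$ and $\rho,\delta\in(0,1]$ with the following property. For each open time interval $I$ of length $\delta$, there are a compact connected set $K$ of diameter at most $L$ and maps $\Phi_\sigma:\R^d\to\R^d$, $0\le\sigma\le\rho$, with
$$\Phi_0=\mathrm{id},\qquad |\Phi_\sigma(x)-\Phi_{\sigma'}(x')|\le L(|\sigma-\sigma'|+|x-x'|),$$
such that, for all $t\in I$:
\begin{enumerate}[\rm(G1)]
\item $d_t(\Phi_\sigma(x))\ge\sigma$ for all $x\in E_t$ and $\sigma\in[0,\rho]$;
\item $\Phi_\rho(E_t)\subset K$, and $d_t\ge\rho/2$ on $K$.
\end{enumerate}
\end{assG}

No continuity of $t\mapsto E_t$ is required. We check in Section \ref{sec:ex} that (G) holds in the following cases:
\begin{itemize}
\item the sets $E_t$ are convex and lie between two fixed balls;
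\item $E_t$ is a uniformly continuous rigid motion of a bounded Lipschitz domain;
\item the boundary is given in local charts by uniformly Lipschitz graphs, which vary arbitrarily in time apart from a bound on the size of their short-time oscillations.
\end{itemize}

\begin{theorem}\label{thm1}
Assume (D) and (G). For each $t_0>0$ there is $C$, depending only on $t_0,d,\Lambda,L,\rho,\delta$, such that
\begin{equation}\label{H}
\phi_{t,s}(\mu)\le C\,\phi_{t,s}(\mu')\qquad\text{for all }t\ge s+t_0\text{ and }\mu,\mu'\in\cM_1(E_s).
\end{equation}
Moreover (A') holds, the $Q$-process exists, and there are $C,\lambda>0$, depending only on $d,\Lambda,L,\rho,\delta$, such that
\begin{gather}
\phi_{t,s}(\mu)\le\big(1+Ce^{-\lambda(t-s)}\big)\phi_{t,s}(\mu')\qquad(t\ge s+1),\label{mix}\\
\big\|\P_{s,x}(X_{[s,t]}\in\cdot\mid\tau>T)-\Q_{s,x}(X_{[s,t]}\in\cdot)\big\|_{TV}\le Ce^{-\lambda(T-t)}\qquad(s\le t\le T).\label{Q}
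\end{gather}
\end{theorem}

It matters that $\Phi$ is the same for all $t\in I$. If the inward curves may change with time, we are left with uniformly John sections, and some continuity must be added.

\begin{assJ}
There are $L\ge1$, $\rho\in(0,1]$ and a continuous non-decreasing function $\omega$ with $\omega(0)=0$ such that:
\begin{enumerate}[\rm(J1)]
\item for each $t$ there is a point $o_t$ such that every $x\in E_t$ is joined to $o_t$ by an $L$-Lipschitz curve $c:[0,\rho]\to\R^d$ with $c(0)=x$ and $d_t(c(\sigma))\ge\sigma$;
\item $|d_t(x)-d_s(x)|\le\omega(|t-s|)$ for all $s,t,x$.
\end{enumerate}
\end{assJ}

\begin{theorem}\label{thm2}
\begin{enumerate}[i)]
\item Assume (D), (J) and
\begin{equation}\label{test}
\int_0^1\frac{\omega(h)^4}{h^2}\,dh<\infty.
\end{equation}
Then the conclusions of Theorem \ref{thm1} hold, with constants depending on $\omega$ in place of $\delta$.
\item Let $\omega$ be a modulus for which \eqref{test} fails and $h^{-1/3}\omega(h)$ is non-increasing on $(0,1]$. There is a planar moving domain with uniformly Lipschitz sections, satisfying (J) with a constant multiple of $\omega$, in which Brownian motion satisfies
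$$\sup_s\sup_{x,y\in E_s}\|\phi_{s+t_0,s}(\delta_x)-\phi_{s+t_0,s}(\delta_y)\|_{TV}=2\qquad\text{for every }t_0>0.$$
In particular (A'1) fails.
\end{enumerate}
\end{theorem}

Thus (J) with $\omega(h)=Ch^\alpha$ guarantees (A') exactly when $\alpha>\frac14$. The proofs of Theorems \ref{thm1} and \ref{thm2} i) do not use time-homogeneity. They apply to time-dependent coefficients if (D) holds uniformly in the starting time.

For the limit theorems, let $\cG$ be the set of boundaries which satisfy (G) with given constants and $E\subset\R\times B(0,R_0)$ for a given $R_0$. We write $A^k\to A$ if the distance functions to $A^k$ in $\R^{1+d}$ converge locally uniformly to that of $A$. This is Kuratowski convergence of the space-time sets. The shifted boundary $\theta_sA$ is defined by $(\theta_sA)_t=A_{s+t}$.

\begin{theorem}\label{thm3}
Assume (D) and let $A\in\cG$.
\begin{enumerate}[i)]
\item A quasi-limiting distribution exists if and only if $\theta_tA$ converges as $t\to\infty$. The limit is then a cylinder $\R\times A_\infty$, and $\phi_{t,0}(\mu)$ converges in total variation, uniformly in $\mu$, to the unique quasi-stationary distribution of $X$ absorbed at $A_\infty$.
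\item The limit $\beta^A:=\lim_{S,T\to\infty}\P_{-S,\mu_S}(X_0\in\cdot\mid\tau_A>T)$ exists in total variation. It does not depend on the choice of $\mu_S\in\cM_1(E_{-S})$, and it is continuous in $A\in\cG$. If $\frac1t\int_0^t\delta_{\theta_sA}\,ds$ converges weakly to a probability measure $\Pi$, then, in total variation and uniformly in $\mu$,
$$\frac1t\int_0^t\P_\mu(X_s\in\cdot\mid\tau_A>t)\,ds\underset{t\to\infty}{\longrightarrow}\int_{\cG}\beta^{A'}\,\Pi(dA').$$
\end{enumerate}
\end{theorem}

Part i) applies whenever $A_t$ converges in the Hausdorff distance. For these diffusions it removes both the monotonicity and the speed condition of \cite[Theorem 3]{O20}. The sections need not even converge: for $E_t=(\sin(t^2)-2,\,2)$, the quasi-limiting distribution is the quasi-stationary distribution of $(-1,2)$.

The hypothesis of ii) holds if $t\mapsto A_t$ is periodic or almost periodic for the Hausdorff distance, or is asymptotic to such a motion. By Birkhoff's ergodic theorem, it also holds for almost every realization of a stationary random element of $\cG$.

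\section{Exponential mixing and convergence towards the $Q$-process}

Throughout this section (D) is assumed. The letters $c,C$ denote positive constants which may change from line to line. They never depend on $f$ or on the starting point.

\subsection{Harnack chains}

Put $Q(t,x,r):=[t-r^2,t+r^2]\times\overline B(x,r)$.

\begin{lemma}\label{chain}
Let $u(t,x)=P_{t,T}f(x)$ with $f\ge0$. Let $0<\varrho\le1$ and let $\gamma:[t_1,t_2]\to\R^d$ be $\varrho^{-1}$-Lipschitz. If all the cylinders $Q(t,\gamma(t),2\varrho)$ lie in $E\cap((-\infty,T]\times\R^d)$, then
$$u(t_2,\gamma(t_2))\le\Lambda^{\lceil(t_2-t_1)/\varrho^2\rceil}\,u(t_1,\gamma(t_1)).$$
\end{lemma}

\begin{proof}
Cut $[t_1,t_2]$ into $\lceil(t_2-t_1)/\varrho^2\rceil$ pieces of equal length $r^2\le\varrho^2$. On each piece $\gamma$ moves by at most $r^2/\varrho\le r$. Apply (D2) and the strong Markov property on each piece.
\end{proof}

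\begin{lemma}\label{hit}
\begin{enumerate}[a)]
\item For $M\ge1$ there is $p>0$, depending only on $M$ and $\Lambda$, such that $\P_x(X_h\in B(y,\sqrt h/M))\ge p$ whenever $0<h\le1$ and $|x-y|\le M\sqrt h$.
\item If $s<t$, $x\in E_s$, $y\in E_t$ and $\eps>0$, then $\P_{s,x}(X_t\in B(y,\eps),\tau>t)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Take $A=\emptyset$, $T=h$ and $f=\1_{B(y,\sqrt h/M)}$. By (D1), $u((1-\eta)h,y)\ge\frac12$ for some $\eta\in(0,\frac12]$ depending on $M$ and $\Lambda$. Apply Lemma \ref{chain} to the segment from $(0,x)$ to $((1-\eta)h,y)$, with $\varrho=\frac12\sqrt h\min(\sqrt\eta,1/M)$.

b) Since $E$ is open, $[s,t]$ is covered by finitely many open intervals during each of which some fixed point stays in the domain. Since the sections are connected, these points, together with $x$ and $y$, can be joined by polygonal lines. Running these lines quickly gives a Lipschitz path $\gamma$ from $(s,x)$ to $(t,y)$ with graph in $E$. By (D1), the function $u(t',\cdot)=P_{t',t}\1_{B(y,\eps)}$ is positive at $\gamma(t')$ for $t'$ close to $t$. Lemma \ref{chain} concludes.
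\end{proof}

\begin{lemma}\label{ext}
Assume (G). If $y\in A_t$ and $0<\sigma\le\rho$, then $A_t$ contains a ball $B(z,\sigma/L)$ with $|z-y|\le L\sigma$.
\end{lemma}

\begin{proof}
The map $z\mapsto y+z-\Phi_\sigma(z)$ sends $\overline B(y,L\sigma)$ into itself. By Brouwer's theorem there is $z$ in this ball with $\Phi_\sigma(z)=y$. Every $x\in E_t$ satisfies $\sigma\le d_t(\Phi_\sigma(x))\le|\Phi_\sigma(x)-y|\le L|x-z|$.
\end{proof}

\subsection{Reduction to an estimate on short time blocks}

The measure $\phi_{t,s}(\mu)$ is a mixture of the measures $\phi_{t,t-t_0}(\delta_x)$, $x\in E_{t-t_0}$. It is therefore enough to prove \eqref{H} for Dirac masses, with $s=0$ and $t=5\ell$, for every small $\ell\in(0,1]$.

Under each of our assumptions we shall have a \emph{core}: a connected set $K$ of bounded diameter on which $d_t$ is bounded below, for $|t|\le5\ell$. Fix $o\in K$ and a bounded $f\ge0$, and put
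$$u(t,x):=P_{t,5\ell}f(x),\qquad a:=u(2\ell,o).$$
Covering $K$ by a bounded number of small balls, we can join any point of $K$ to $o$ by a polygonal line of bounded length on which $d_t$ is bounded below. Lemma \ref{chain} gives, for $x\in K$,
\begin{equation}\label{core}
u(t,x)\ge a/C\quad\text{if }t\in[0,\tfrac32\ell],\qquad\qquad u(t,x)\le Ca\quad\text{if }t\in[\tfrac52\ell,4\ell].
\end{equation}

Call $(t,x)\in E$ \emph{$n$-good} if
$$t\in[0,\ell]\ \text{ and }\ u(t,x)\ge e^{-n}a,\qquad\text{or}\qquad t\in[3\ell,4\ell]\ \text{ and }\ u(t,x)\le e^na.$$
We say that $\mathrm B(n,h,\lambda)$ holds if every interval $[s,s+h]$ contained in $[0,\ell]$ or in $[3\ell,4\ell]$ contains a finite deterministic set of \emph{inspection times} such that, for all $x\in E_s$,
$$\P_{s,x}\big(\tau>s+h,\text{ and }(t,X_t)\text{ is $n$-good at no inspection time }t\big)\le e^{-\lambda h}.$$

\begin{proposition}\label{box}
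Suppose that there are sequences $n_j\ge j$ and $h_j,\lambda_j>0$, not depending on $f$, such that $\mathrm B(n_j,h_j,\lambda_j)$ holds for all $j\ge j_0$ and all $f$, and
\begin{equation}\label{sum}
\sum_j\Big(h_j+\frac{n_{j+1}}{\lambda_j}\Big)<\infty.
\end{equation}
Then there is $C_0$, depending only on $\ell$, $j_0$ and the sequences, such that
\begin{equation}\label{two}
C_0^{-1}a\,\P_{0,x}(\tau>\ell)\le u(0,x)\le C_0\,a\,\P_{0,x}(\tau>\ell)\qquad\text{for all }x\in E_0.
\end{equation}
Consequently $\phi_{5\ell,0}(\delta_x)\le C_0^4\,\phi_{5\ell,0}(\delta_y)$ for all $x,y\in E_0$.
\end{proposition}

\begin{proof}
Put $\lceil2n_{j+1}/(\lambda_jh_j)\rceil$ blocks of length $h_j$ end to end. This gives an interval of length $\ell_j\le h_j+2n_{j+1}/\lambda_j$. By the Markov property, the probability of surviving through it without an $n_j$-good inspection is at most $e^{-2n_{j+1}}$. Choose $J\ge j_0$ with $\sum_{j\ge J}\ell_j\le\ell$ and put $C_0:=e^{n_J}+\sum_{j>J}e^{-n_j}$. We use that $u(t,X_t)\1_{\tau>t}$ is a bounded martingale.

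\medskip\noindent\emph{Step 1: upper bound.} Let $U(t):=\sup_xu(t,x)$. If $[t,t+\ell_j]\subset[3\ell,4\ell]$, stopping at the first $n_j$-good inspection gives
$$U(t)\le e^{n_j}a+e^{-2n_{j+1}}U(t+\ell_j).$$
Iterate from $t=3\ell$ with $j=J,J+1,\dots$ Since $U$ is bounded, we get $U(3\ell)\le C_0a$. Hence $u(0,x)\le C_0a\,\P_{0,x}(\tau>3\ell)$, which implies the upper bound.

\medskip\noindent\emph{Step 2: lower bound.} Now place the intervals in the reverse order, $I_j:=[\sum_{i>j}\ell_i,\sum_{i\ge j}\ell_i]\subset[0,\ell]$. Let $F_j$ be the event that an $n_j$-good inspection occurs in $I_j$ before $\tau$. Optional stopping gives $a\,\P_{0,x}(F_j)\le e^{n_j}u(0,x)$. The event $F_{j+1}$ is known at the beginning of $I_j$, so
$$a\,\P_{0,x}(F_{j+1}\setminus F_j,\ \tau>\ell)\le e^{n_{j+1}}u(0,x)\,e^{-2n_{j+1}}.$$
For $k>J$ we have
$$\P_{0,x}(\tau>\ell)\le\P_{0,x}(F_J)+\sum_{j=J}^{k-1}\P_{0,x}(F_{j+1}\setminus F_j,\ \tau>\ell)+\P_{0,x}(F_k^c,\ \tau>\ell).$$
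The last term is at most $e^{-2n_{k+1}}$. Multiplying by $a$ and letting $k\to\infty$ gives the lower bound.

\medskip
Finally, divide \eqref{two} for $f$ by \eqref{two} for the constant function $1$. Up to a factor in $[C_0^{-2},C_0^2]$, the quantity $\phi_{5\ell,0}(\delta_x)(f)$ does not depend on $x$.
\end{proof}

\subsection{The block estimate under Assumption (G)}

\begin{proof}[Proof of \eqref{H} under (G)]
Take $5\ell<\delta/2$ and let $K,\Phi$ be associated with $I=(-\delta/2,\delta/2)$. Then $K$ is a core. For $m=2^j$ large, put
$$r=\frac{\rho}{m^2},\qquad\Delta=\frac{r^2}{m},\qquad\kappa=\lceil13L^2\rceil,\qquad R=\kappa r,\qquad h=(6+3\kappa^2)m^2\Delta.$$
Consider a block $[s,s+h]$. Let $s_i:=s+3m^2\Delta+3iR^2$, and take the inspection times $s_i+2R^2$ for $0\le i<m$. Since $R^2=\kappa^2m\Delta$, these times belong to $s+\Delta\Z$ and are at distance at least $3m^2\Delta$ from both ends of the block. Call an inspection time $t$ \emph{safe} if $Q(t,X_t,R)\subset E$.

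\medskip\noindent\emph{Step 1: a surviving path has a safe inspection.} Condition on $\cF_{s_i}$, write $x=X_{s_i}$, and consider the cylinder $[s_i+R^2,s_i+3R^2]\times\overline B(x,2R)$.
\begin{itemize}
\item If it meets $A$ at some time $t$, then by Lemma \ref{ext} the set $A_t$ contains a ball of radius $R/L$ centred within $(L+2)R$ of $x$. If $X_t$ falls in this ball, then $\tau\le s_{i+1}$.
\item If it does not meet $A$, then the $i$-th inspection is safe as soon as $X_{s_i+2R^2}\in B(x,R)$.
\end{itemize}
By Lemma \ref{hit} a), in either case the event described has conditional probability at least some $p=p(L,\Lambda)>0$. So the probability of surviving through the block with no safe inspection is at most $(1-p)^m$.

Call the path \emph{regular} if, on each interval $[t,t+\Delta]$ of the block with $t\in s+\Delta\Z$, it stays within $r$ of $X_t$. By (D1), this fails with probability at most $(6+3\kappa^2)m^2\Lambda e^{-m/\Lambda}$. For large $m$, the two exceptional probabilities add up to at most $e^{-cm}$.

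\medskip\noindent\emph{Step 2: a Harnack chain along the path.} Fix a regular path which survives through the block and has a safe inspection at time $t_*$. For $|k|\le m^2$, put
$$t_k=t_*+k\Delta,\qquad x_k=X_{t_k},\qquad y_k=\Phi_{|k|r}(x_k).$$
Then $y_0=X_{t_*}$, the points $y_{\pm m^2}$ belong to $K$ by (G2), and $|y_{k+1}-y_k|\le2Lr$. Let $\gamma$ be the piecewise linear path with $\gamma(t_k)=y_k$. It is $\varrho^{-1}$-Lipschitz for $\varrho:=r/(2Lm)$. Note that $2\varrho\le r$ and $4\varrho^2\le\Delta$.

We claim that all the cylinders $Q(t,\gamma(t),2\varrho)$ lie in $E$. Let $t\in[t_k,t_{k+1}]$ and $(t',z)\in Q(t,\gamma(t),2\varrho)$. Then $|z-y_k|\le3Lr$. Also $t'\in[t_k-\Delta,t_k+2\Delta]$, so $|X_{t'}-x_k|\le2r$ by regularity.
\begin{itemize}
\item Suppose $|k|>5L$. The path survives, so $X_{t'}\in E_{t'}$. By (G1), the point $\Phi_{|k|r}(X_{t'})$ is at distance more than $5Lr$ from $A_{t'}$. It is within $2Lr+3Lr$ of $z$. Hence $z\in E_{t'}$.
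\item Suppose $|k|\le5L$. Then $|z-x_0|\le3Lr+L|k|r+|k|r\le R$ and $|t'-t_*|\le(5L+2)\Delta\le R^2$. Hence $(t',z)\in Q(t_*,X_{t_*},R)\subset E$.
\end{itemize}
This proves the claim.

\medskip\noindent\emph{Step 3: conclusion.} We have $m^2\Delta/\varrho^2=4L^2m^3$. If the block lies in $[0,\ell]$, apply Lemma \ref{chain} to $\gamma$ on $[t_*,t_{m^2}]$. If it lies in $[3\ell,4\ell]$, apply it on $[t_{-m^2},t_*]$. In both cases \eqref{core} shows that $(t_*,X_{t_*})$ is $Cm^3$-good.

Since $h$ is a constant multiple of $m^{-3}$, we have proved $\mathrm B(n_j,h_j,\lambda_j)$ with $n_j$, $h_j$ and $\lambda_j$ equal to constant multiples of $8^j$, $8^{-j}$ and $16^j$. The series \eqref{sum} converges, and Proposition \ref{box} applies.
\end{proof}

\subsection{The block estimate under Assumption (J)}

\begin{proof}[Proof of \eqref{H} under (J) and \eqref{test}]
If $d_t(x)\ge\eps$, the curve of (J1) satisfies
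\begin{equation}\label{john}
d_t(c(\sigma))\ge\max(\sigma,\eps-L\sigma)\ge\eps/(2L).
\end{equation}
Take $\ell$ with $\omega(5\ell)\le\rho/(64L)$. Let $K$ be the union of the curves at time $0$ issued from the points where $d_0\ge\rho/16$. By \eqref{john} and (J2), $K$ is a core, and it contains $\{d_t\ge\rho/8\}$ for $|t|\le5\ell$.

Put $\eps_i:=2^{-i}\rho$, and let $\eta_i$ be the largest $\eta\le\ell\eps_i^2/4$ such that $\omega(2\eta)\le\eps_i/(8L)$. Let $i\ge4$ and $d_t(x)\ge\eps_i$. Follow the curve of (J1) at time $t$ from $\sigma=0$ to $\sigma=4\eps_i$, during a time $\eta_i$, either forwards or backwards from $t$. This path is $\varrho^{-1}$-Lipschitz for $\varrho:=\eta_i/(4L\eps_i)$, and we have $2\varrho\le\eps_i/(8L)$ and $4\varrho^2\le\eta_i$. By \eqref{john} and (J2), the cylinders of Lemma \ref{chain} lie in $E$, and the other end of the path satisfies $d_{t\pm\eta_i}\ge\eps_{i-1}$. The exponent in Lemma \ref{chain} is at most $C\eps_i^2/\eta_i$.

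Repeating this step, we reach $K$ in total time at most $\sum_{i\ge4}\eta_i\le\ell/2$. By \eqref{core}, every point with $t\in[0,\ell]\cup[3\ell,4\ell]$ and $d_t(x)\ge\eps_j$ is $n_j$-good, where
$$n_j:=C\sum_{i=4}^j\eps_i^2/\eta_i\ge j.$$

Take $h_j=\eps_j^2$, with the single inspection time $t=s+h_j$. For any $x$, either $B(x,\eps_j)\subset A_t$, or (J1) gives a ball of radius $\eps_j$, centred within $(2L+1)\eps_j$ of $x$, on which $d_t\ge\eps_j$. By Lemma \ref{hit} a), $\mathrm B(n_j,\eps_j^2,c\eps_j^{-2})$ holds.

It remains to check \eqref{sum}. We have $\sum_j\eps_j^2n_{j+1}\le C\sum_i\eps_i^4/\eta_i$. The terms with $\eta_i=\ell\eps_i^2/4$ are summable. For the others, $\omega(2\eta_i)=\eps_i/(8L)$ and $1/\eta_i=4\int_{2\eta_i}^{4\eta_i}h^{-2}dh$. Their sum is thus at most
$$4\int_0^1\sum_i\eps_i^4\,\1_{\eps_i\le8L\omega(h)}\,\frac{dh}{h^2}\le C\int_0^1\frac{\omega(h)^4}{h^2}\,dh<\infty.\qedhere$$
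\end{proof}

\subsection{From the two-sided inequality to the $Q$-process}\label{sec:cons}

The remaining arguments are standard; the first step is the Birkhoff--Hopf contraction.

\begin{proof}[End of the proofs of Theorems \ref{thm1} and \ref{thm2} i)]
\emph{Step 1: proof of \eqref{mix}.} Let $C_1$ be the constant in \eqref{H} for $t_0=1$. Fix $t$ and a bounded $f\ge0$. Put $u_s=P_{s,t}f$ and $v_s=P_{s,t}1$, and let $m_s$ and $M_s$ be the infimum and supremum on $E_s$ of $u_s(x)/v_s(x)=\phi_{t,s}(\delta_x)(f)$. The interval $[m_s,M_s]$ shrinks as $s$ decreases, and $M_{t-1}\le C_1m_{t-1}$.

For $g\ge0$, \eqref{H} shows that $P_{s-1,s}g/P_{s-1,s}v_s$ varies over $E_{s-1}$ by a factor at most $C_1^2$. With $g=u_s-m_sv_s$ this reads $M_{s-1}-m_s\le C_1^2(m_{s-1}-m_s)$. Hence
$$M_{s-1}-m_{s-1}\le(1-C_1^{-2})(M_s-m_s).$$
It follows that $M_s-m_s\le Ce^{-\lambda(t-s)}m_s$ for $s\le t-1$, which is \eqref{mix}.

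\medskip\noindent\emph{Step 2: proof of \eqref{Q}.} Let $T'\ge T\ge t+1$. On $\cF_t$, the density of $\P_{s,x}(\,\cdot\mid\tau>T')$ with respect to $\P_{s,x}(\,\cdot\mid\tau>T)$ is proportional to $\phi_{T,t}(\delta_{X_t})(P_{T,T'}1)$. By \eqref{mix}, this varies by a factor at most $1+Ce^{-\lambda(T-t)}$. So the conditioned laws are Cauchy in total variation, and \eqref{Q} follows. For $T<t+1$ the bound is trivial.

\medskip\noindent\emph{Step 3: proof of (A').} For $t_0$ small enough and every $s$, there is a point $o$ with $B(o,\rho/2)\subset E_t$ for $|t-s|\le t_0$. Put $\nu_s:=\phi_{s,s-t_0}(\delta_o)$. Then (A'1) is a case of \eqref{H}. By (D1) we can choose $t_0$ so that
$$\P_{s,\nu_s}(\tau>s+t_0)\ge\P_{s-t_0,o}(\tau>s+t_0)\ge\tfrac12.$$
This gives (A'2) for $t\le s+t_0$. For larger $t$, with $g=P_{s+t_0,t}1$,
$$\P_{s,x}(\tau>t)\le\phi_{s+t_0,s}(\delta_x)(g)\le C\phi_{s+t_0,s}(\nu_s)(g)\le2C\,\P_{s,\nu_s}(\tau>t).\qedhere$$
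\end{proof}

\begin{remark}
The proof of \eqref{H} uses (G) on one time window only. Step 1 gains a fixed factor on each window where (G) holds with given constants, and loses nothing elsewhere. For example, let $E_t=O+W_t$, where $O$ is a bounded Lipschitz domain and $W$ is a frozen Brownian path. Almost surely $W$ has small oscillation on a positive fraction of the windows, and Proposition \ref{cone} below applies on these. So the $Q$-process exists and mixing is exponential, with a prefactor depending on $W$ and on the starting time.
\end{remark}

\section{Long-time behavior of the boundary and quasi-ergodicity}

\subsection{Continuity with respect to the boundary}

\begin{lemma}\label{compact}
The set $\cG$ is compact and invariant under the shifts.
\end{lemma}

\begin{proof}
Invariance is clear. By the Arzel\`a--Ascoli theorem, any sequence in $\cG$ has a subsequence $A^k$ converging to a closed set $A$. Compact subsets of $E$ lie in $E^k$ for large $k$, and an open set which lies in $E^k$ for all large $k$ lies in $E$.

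Fix an interval $I$. Along a further subsequence, $\Phi^k\to\Phi$ locally uniformly and $K^k\to K$ in the Hausdorff distance, with $K$ compact and connected. Let $t\in I$ and $x\in E_t$. For a small open interval $I'\ni t$ and large $k$ we have $I'\times\{x\}\subset E^k$. So, for each $\eps>0$, the open set $I'\times B(\Phi_\sigma(x),\sigma-\eps)$ lies in $E^k$ for large $k$, and hence in $E$. This is (G1), and (G2) is obtained in the same way. Together they imply that $E_t$ is non-empty and connected.
\end{proof}

We next show that the diffusion cannot touch the boundary without crossing it. The usual argument by regularity of boundary points is not available, because the boundary may withdraw right after the contact. We use instead the instants just before the contact. The following lemma is of the same kind as the classical results on Brownian slow points \cite{D83}.

\begin{lemma}\label{slow}
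There is $K_0$ such that, $\P_{s,x}$-almost surely, for every $t>s$ there are arbitrarily small $h>0$ with $|X_t-X_{t-h}|<K_0\sqrt h$.
\end{lemma}

\begin{proof}
For an interval $I$ with $|I|\le1$, let $\xi(I):=|I|^{-1/2}\sup_{t\in I}|X_t-X_{\min I}|$. By (D1), $\E[e^{\xi(I)}\mid\cF_{\min I}]\le C_2$ for a constant $C_2$. Choose $K_0$ with $C_2e^{-K_0/3}<\frac14$.

Fix integers $q,N\ge1$. Suppose that some $t\in[s+2\cdot4^{-q},s+N]$ satisfies $|X_t-X_{t-h}|\ge K_0\sqrt h$ for all $h\le2\cdot4^{-q}$. For $n>q$, take $\bar t\in4^{-n}\Z$ with $\bar t\le t\le\bar t+4^{-n}$. Put
$$I_i=[\bar t-4^{-i},\bar t-4^{-i-1}]\quad(q\le i<n),\qquad I_n=[\bar t-4^{-n},\bar t+4^{-n}].$$
Taking $t-h=\bar t-4^{-j}$ gives $K_0\le\sqrt2\sum_{i=j}^n2^{j-i}\xi(I_i)$ for $q\le j\le n$. Summing over $j$, we get $K_0(n-q+1)\le3\sum_{i=q}^n\xi(I_i)$.

For a given $\bar t$, this has probability at most $(C_2e^{-K_0/3})^{n-q+1}$. There are $O(4^n)$ values of $\bar t$. Letting $n\to\infty$ shows that the event considered is negligible.
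\end{proof}

\begin{proposition}\label{cont}
If $A^k\to A$ in $\cG$ and $x\in E_s$, then $\tau_{A^k}\to\tau_A$, $\P_{s,x}$-almost surely.
\end{proposition}

\begin{proof}
Write $\tau=\tau_A$. It is finite almost surely, by Lemma \ref{hit} a) and the boundedness of the sections. Let $\tau^\circ:=\inf\{t\ge s:X_t\in\interior A_t\}$, where the interior is taken in $\R^d$.

\medskip\noindent\emph{Step 1: $\tau^\circ=\tau$ almost surely.} For $T>s$ rational, let $F_T$ be the event that $X_t\notin\interior A_t$ for all $t\in[s,T]$. Let $w(t,y)$ be the $\P_{t,y}$-probability of the same event on $[t,T]$, and let $N_t$ be the c\`adl\`ag martingale $\P_{s,x}(F_T\mid\cF_t)$. On $\{\tau<T\}$ we have $N_t=w(t,X_t)$ for rational $t<\tau$, and $N_\tau=w(\tau,X_\tau)$.

Let $\tau_n$ be the first time at which $(t,X_t)$ is within $1/n$ of $A$. These times increase to $\tau$ and are strictly smaller than $\tau$. Since $(\tau,X_\tau)=\lim(\tau_n,X_{\tau_n})$, the variable $N_\tau\1_{\tau<T}$ is measurable for $\bigvee_n\cF_{\tau_n}$. By martingale convergence, $N_{\tau-}=N_\tau$ on $\{\tau<T\}$.

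By Lemma \ref{slow} and continuity, there are rational times $t\uparrow\tau$ with $|X_t-X_\tau|<K_0\sqrt h$, where $h=\tau-t$. By Lemma \ref{ext}, the set $\interior A_\tau$ then contains a ball of radius $\sqrt h/L$ centred within $(K_0+L)\sqrt h$ of $X_t$. Lemma \ref{hit} a), applied to a new copy of the process started from $(t,X_t)$, gives $w(t,X_t)\le1-p$ for a constant $p>0$. Hence
$$\P_{s,x}(F_T\mid\cF_\tau)\le1-p\qquad\text{on }\{\tau<T\}.$$
Letting $T$ decrease to $\tau$ through the rationals, we obtain $\P_{s,x}(\tau^\circ>\tau\mid\cF_\tau)\le1-p$. By right-continuity of the filtration, $\{\tau^\circ>\tau\}\in\cF_\tau$. This event is therefore negligible.

\medskip\noindent\emph{Step 2: convergence.} Compact subsets of $E$ eventually lie in $E^k$, so $\liminf\tau_{A^k}\ge\tau$.

Conversely, let $t>s$ and $\sigma\in(0,\rho]$ be such that $\overline B(X_t,L\sigma)\subset A_t$. Let $\Phi^k$ be given by (G) for $A^k$ and the interval centred at $t$. Since $\Phi^k_\sigma(X_t)\in\overline B(X_t,L\sigma)$, there are $(t_k,y_k)\in A^k$ with $|t_k-t|+|y_k-\Phi_\sigma^k(X_t)|\to0$. If $X_{t_k}\in E^k_{t_k}$ for infinitely many $k$, then (G1) gives, along these $k$,
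$$\sigma\le|\Phi^k_\sigma(X_{t_k})-y_k|\le L|X_{t_k}-X_t|+o(1)\to0,$$
which is absurd. So $\tau_{A^k}\le t_k$ for large $k$. Hence $\limsup\tau_{A^k}\le\tau^\circ=\tau$.
\end{proof}

In particular, for all $T>s$ outside a countable set,
\begin{equation}\label{tv}
\P_{s,x}(\,\cdot\mid\tau_{A^k}>T)\longrightarrow\P_{s,x}(\,\cdot\mid\tau_A>T)\qquad\text{in total variation.}
\end{equation}

\subsection{Quasi-limiting distribution}

We write $\phi^{A}$ when the boundary has to be specified.

\begin{proof}[Proof of Theorem \ref{thm3} i)]
\emph{Step 1: sufficiency.} We combine mixing with finite-time convergence, as in \cite[Theorem 3.11]{BCG20}. Suppose that $\theta_tA\to A'$. Then $A'$ is shift-invariant, so $A'=\R\times A_\infty$, and $A'\in\cG$ by Lemma \ref{compact}. By \eqref{mix} and time-homogeneity, $\phi^{A'}_{T,0}(\mu)$ is Cauchy in total variation, uniformly in $\mu$. Its limit $\alpha_\infty$ does not depend on $\mu$ and is the unique quasi-stationary distribution.

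Fix $o\notin A_\infty$. For $T\ge1$ and $t$ large, \eqref{mix} gives
$$\big\|\phi^A_{t,0}(\mu)-\phi^{\theta_{t-T}A}_{T,0}(\delta_o)\big\|_{TV}\le Ce^{-\lambda T}.$$
Let $t\to\infty$ using \eqref{tv}, and then let $T\to\infty$ outside the exceptional set.

\medskip\noindent\emph{Step 2: necessity.} Suppose that $\alpha_t:=\phi_{t,0}^A(\mu)$ converges weakly to $\alpha$. Let $A'\in\cG$ be the limit of $A^k:=\theta_{t_k}A$ for some $t_k\to\infty$. By compactness, it is enough to prove that
$$E'_t=\interior\supp\alpha\qquad\text{for every }t.$$

Let $x\in E'_t$ and $o\in E'_{t-1}$. By \eqref{H}, $\alpha_{t_k+t}\ge C^{-1}\phi^{A^k}_{t,t-1}(\delta_o)$ for large $k$. By the portmanteau theorem, Fatou's lemma and Lemma \ref{hit} b), for each $\eps>0$,
$$\alpha(\overline B(x,\eps))\ge C^{-1}\P_{t-1,o}(X_t\in B(x,\eps),\ \tau_{A'}>t)>0.$$
So the open set $E'_t$ is contained in $\supp\alpha$.

Now let $x\in A'_t$, and take $(s_k,x_k)\in A^k$ tending to $(t,x)$. For $\sigma\le\rho$, Lemma \ref{ext} gives balls $B(z_k,\sigma/L)$ with $|z_k-x_k|\le L\sigma$ which carry no mass under $\alpha_{t_k+s_k}$. A limit point $z$ of $(z_k)$ satisfies $z\notin\supp\alpha$ and $|z-x|\le L\sigma$. Since $\sigma$ is arbitrary, $x\notin\interior\supp\alpha$.
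\end{proof}

\subsection{Quasi-ergodic distribution}

\begin{proof}[Proof of Theorem \ref{thm3} ii)]
The law $\P_{-S,\mu}(X_0\in dy\mid\tau>T)$ is proportional to
$$\P_{0,y}(\tau>T)\,\phi_{0,-S}(\mu)(dy).$$
Let $S,T\ge n\ge1$. By \eqref{mix}, the second factor is independent of $(S,\mu)$ up to a relative error $Ce^{-\lambda n}$. By Step 2 of Section \ref{sec:cons}, the first factor is independent of $T$ up to a constant multiple and the same relative error. Hence $\beta^A$ exists and, uniformly over $\cG$,
\begin{equation}\label{beta}
\big\|\P_{-S,\mu}(X_0\in\cdot\mid\tau_A>T)-\beta^A\big\|_{TV}\le Ce^{-\lambda\min(S,T)}.
\end{equation}
Together with \eqref{tv}, this shows that $A\mapsto\beta^A$ is continuous in total variation.

By time-homogeneity and \eqref{beta},
$$\Big\|\frac1t\int_0^t\P_\mu(X_s\in\cdot\mid\tau_A>t)\,ds-\frac1t\int_0^t\beta^{\theta_sA}\,ds\Big\|_{TV}\le\frac Ct.$$
The map $\beta$ is continuous from the compact space $\cG$ to a Banach space. So weak convergence of $\frac1t\int_0^t\delta_{\theta_sA}\,ds$ to $\Pi$ implies that $\frac1t\int_0^t\beta^{\theta_sA}\,ds$ converges in norm to $\int\beta\,d\Pi$.
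\end{proof}

\section{Examples}

\subsection{Domains satisfying Assumption (G)}\label{sec:ex}

\begin{proposition}\label{star}
Let $z:\R\to\R^d$ be uniformly continuous and let $0<\eta<D$. Suppose that $E_t\subset B(z(t),D)$ and that $E_t$ is star-shaped with respect to every point of $B(z(t),\eta)$. Then (G) holds, with constants depending only on $\eta$, $D$ and the modulus of $z$.
\end{proposition}

\begin{proof}
Choose $\delta$ so that $z$ stays within $\eta/2$ of some point $o$ on each interval of length $\delta$. Take $\rho=\min(1,\eta/2)$, $K=\{o\}$ and $\Phi_\sigma(x)=x+\frac\sigma\rho\,\pi(o-x)$, where $\pi$ is the projection on $\overline B(0,D+\eta)$. For $x\in E_t$,
$$B(\Phi_\sigma(x),\sigma)=\Big(1-\frac\sigma\rho\Big)x+\frac\sigma\rho B(o,\rho)\subset E_t.\qedhere$$
\end{proof}

\begin{proposition}\label{cone}
Suppose that the sections $E_t$ have bounded diameters and that there are $\eta,\vartheta,\delta\in(0,1)$ such that:
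\begin{enumerate}[a)]
\item for each $(s,z)$ there is a unit vector $e$ such that $B(x+\sigma e,\vartheta\sigma)\subset E_t$ whenever $|t-s|<\eta$, $x\in E_t\cap B(z,\eta)$ and $0<\sigma\le\eta$;
\item $\sup_x|d_t(x)-d_s(x)|\le\vartheta\eta/8$ whenever $|t-s|<\delta$.
\end{enumerate}
Then (G) holds.
\end{proposition}

\begin{proof}
Let $I$ have length $\min(\delta,\eta)$ and centre $s$. Take a uniformly Lipschitz partition of unity $(\chi_i)$ subordinate to balls $B(z_i,\eta/2)$ with bounded overlap. Put $\xi=\sum_i\chi_ie_i$, where $e_i$ is associated with $(s,z_i)$.

Let $t\in I$, $x\in E_t$, $\sigma\le\eta/4$ and $|w|<\vartheta\sigma$. The point $x+\sigma\xi(x)+w$ is reached from $x$ by the successive moves $\chi_i(x)(\sigma e_i+w)$. Their total length is less than $\eta/2$, so each of them stays in $E_t$ by a). Thus (G1) holds with $\Phi_\sigma(x)=x+\sigma\xi(x)/\vartheta$ and $\rho=\vartheta\eta/4$.

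Let $K$ be the closure of $\Phi_\rho(\bigcup_{t\in I}E_t)$. By b), $d_t\ge\rho/2$ on $K$ for all $t\in I$. In particular the sections $E_t$, $t\in I$, intersect one another, so $K$ is connected and has bounded diameter.
\end{proof}

Condition a) is the uniform cone condition, with a direction which is locally constant in time. Condition b) bounds the size of short-time displacements but not their speed. Both hold for a uniformly continuous rigid motion of a bounded Lipschitz domain.

\subsection{An oscillating trap}

The example is a box with a small triangular notch whose mouth swings rapidly from side to side. The notch grows slowly, and leaving it always costs more than staying in it.

\begin{proof}[Proof of Theorem \ref{thm2} ii)]
\emph{Step 1: the scales.} Let $M$ be a large integer, chosen in Step 3. The function $\omega(h)^2/h$ is strictly decreasing on $(0,1]$ and tends to infinity at $0$. For large $i$, define $H_i$ and $\eps_i$ by
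$$\eps_i=\omega(H_i),\qquad\eps_i^2=MiH_i.$$
Both sequences decrease to $0$. Since $Mi\eps_i=\omega(H_i)^3/H_i$ is non-decreasing, $\eps_{i+1}\ge\eps_i/2$. Moreover
$$\int_{H_{i+1}}^{H_i}\frac{\omega(h)^4}{h^2}\,dh\le M^2(i+1)^2(H_i-H_{i+1}).$$
Since \eqref{test} fails, a summation by parts gives $\sum_iiH_i=\infty$, that is, $\sum_i\eps_i^2=\infty$.

\medskip\noindent\emph{Step 2: the domain.} For continuous functions $0<\eps(t)\le\frac1{100}$ and $|g(t)|\le8$, put
$$E_t:=\Big\{(x,y):\ |x|<1,\ \ \min\big(0,\ |x-g(t)(y+\eps(t))|-2\eps(t)\big)<y<1\Big\}.$$
Near the notch, $E_t$ is the image of the epigraph of a $1$-Lipschitz function by a bounded shear. So the sections are uniformly Lipschitz and (J1) holds. The notch $T_t:=E_t\cap\{y<0\}$ is a triangle of diameter at most $20\eps(t)$. It contains the disc of radius $\eps(t)/10$ centred at $(0,-\eps(t))$.

\emph{Stage $i$} lasts for a time $\eps_i^2$. During this stage, $\eps(\cdot)$ increases linearly from $\eps_i$ to $\eps_{i-1}$, and $g$ runs through $Mi$ full periods of $8\sin(2\pi\,\cdot/H_i)$, starting from $0$. \emph{Episode $k$} consists of the stages $N,N-1,\dots,k$ in this order, where $N=N(k)$ is chosen so that the total duration is at least $k$. We run the episodes one after the other, for all large $k$. They are separated by unit intervals on which $g=0$ and $\eps(\cdot)$ is linear, and the domain is constant before the first episode.

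We check (J2). Comparing the slanted sides of two triangles along horizontal lines gives
$$\sup|d_t-d_s|\le C\big(|\eps(t)-\eps(s)|+|\eps(t)g(t)-\eps(s)g(s)|\big).$$
Let $h=|t-s|\le1$. The function $\eps(\cdot)^2$ is $4$-Lipschitz, so $|\eps(t)-\eps(s)|\le2\sqrt h\le C\omega(h)$. Within stage $i$, the increment of $\eps g$ is at most $C\omega(h)+C\eps_i\min(1,h/H_i)$. This is at most $C\omega(h)$, because $\eps_i=\omega(H_i)$ and $\omega(h)/h$ is non-increasing. Since $g$ vanishes at the ends of the stages and between episodes, the bound holds for all $s,t$.

\medskip\noindent\emph{Step 3: the conditioned process stays in the notch.} Fix an episode $k$. Let $[b_i,b_{i-1}]$ be its stage $i$, and set $b_{N+1}:=b_N$. Start Brownian motion from $(0,-\eps_N)$ at time $b_N$. Let $\zeta\le\tau$ be its exit time from the moving triangle, and put $S(t):=\P(\zeta>t)$.

We first claim that, for an absolute constant $c_0\in(0,1)$,
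\begin{equation}\label{stay}
S(b_{i-1})\ge c_0S(b_i)\qquad(k\le i\le N).
\end{equation}
Rescale space by $\eps_i$ and time by $\eps_i^2$. On $[b_{i+1},b_{i-1}]$ the triangles then have bounded diameter and contain a disc of radius $\frac1{20}$ whose centre moves at speed at most $2$. Started from this centre at time $b_{i+1}$, Brownian motion stays in the disc until $b_{i-1}$ with probability bounded below. This proves \eqref{stay} for $i=N$. For $i<N$, stage $i+1$ has rescaled length at least $\frac14$. By Proposition \ref{star}, inequality \eqref{H} applies to the triangles, extended by constants outside this time interval, and its constant is absolute. It bounds the conditional law at time $b_i$ from below by a multiple of the one obtained from the centre. This proves \eqref{stay}.

Next suppose that $\zeta<\tau$ and $\zeta\in(b_i,b_{i-1}]$, so that the path leaves the triangle through $\{y=0\}$. The interval $W:=[\zeta-2H_i,\zeta]\cap[b_N,\infty)$ is contained in $[b_{i+1},b_{i-1}]$. We claim that $X(W)$ has diameter at least $\eps_i/4$. If not, then $y>-\eps_i/4\ge-\eps(t)/2$ throughout $W$. So $W$ does not contain $b_N$, and it therefore contains times at which $g=8$ and $g=-8$. At such times, a point of $\overline{T_t}$ with $y\ge-\eps(t)/2$ satisfies respectively
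$$\pm x\ge8(y+\eps(t))-(y+2\eps(t))\ge\eps_i.$$
This is a contradiction, and the claim follows.

The interval $[b_{i+1},b_{i-1}]$ has length at most $2MiH_i$, and $\eps_i^2/H_i=Mi$. The increments after $b_{i+1}$ are independent of $\{\zeta>b_{i+1}\}$. Hence the Gaussian tail bound gives, with absolute constants,
$$\P\big(\zeta<\tau,\ \zeta\in(b_i,b_{i-1}]\big)\le Ce^{-cMi}S(b_{i+1}).$$
By \eqref{stay}, $S(b_{i+1})\le c_0^{-i}S(b_{k-1})$. Choose $M$ such that $e^{-cM}<c_0$. Summing over $i\ge k$,
$$\P(\zeta<\tau,\ \zeta\le b_{k-1})=o(1)\,S(b_{k-1})\qquad\text{as }k\to\infty.$$

Now fix $t_0>0$ and let $t=b_N+t_0$. For $k\ge t_0$ we have $t\le b_{k-1}$, so $\P(\tau>t)\ge S(b_{k-1})$. Therefore $\phi_{t,b_N}(\delta_{(0,-\eps_N)})(T_t)\to1$ as $k\to\infty$. Started from $(0,\frac12)$ instead, Brownian motion stays in the fixed rectangle for a time $t_0$ with a fixed positive probability, while the area of $T_t$ tends to $0$. So $\phi_{t,b_N}(\delta_{(0,1/2)})(T_t)\to0$.
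\end{proof}

\subsection{Diffusions on $\R$ coming down from infinity}

Theorem \ref{thm1} concerns bounded domains, but it also applies, by truncation, to the unbounded example of \cite[Section 5]{O20}. Let $X$ be a non-explosive solution of $dX_t=dW_t-V(X_t)\,dt$ with $V\in\mathcal C^1(\R)$, and let $\tau_b$ be its hitting time of $b$. We assume that $X$ comes down from infinity in the following form (see \cite[Section 7]{CCLMMSM09}): for every $\lambda>0$, $\sup_{x\ge b}\E_x[e^{\lambda\tau_b}]<\infty$ for all large $b$.

\begin{proposition}
Assumption (A') holds for $E_t=(h(t),\infty)$, for every bounded upper semicontinuous function $h$.
\end{proposition}

\begin{proof}
Let $|h|\le H$ and let $\nu$ be the uniform law on $J=[H+1,H+2]$. The process killed at $H$ has a continuous positive transition density. So its kernel dominates a positive multiple of $\nu$, uniformly over compact sets of starting points in $(H,\infty)$ and of positive durations. Choose $T$ such that $\P_y(\tau_{H+3}\le T)\ge\frac12$ for all $y\ge H+3$, and put $t_0=T+2$.

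\medskip\noindent\emph{Step 1: (A'1).} Under $\P_{s,x}$, let $p_1$ be the probability of staying in $(h(t),H+3)$ during $[s,s+1]$. Let $p_2$ be the probability of reaching $[H+3,\infty)$ alive by time $s+1$. Then $\P_{s,x}(\tau>s+t_0)\le p_1+p_2$.

Modify $V$ outside $[-H,H+3]$ so that it is bounded, and apply \eqref{H} to the intervals $(h(t),H+3)$. This shows that, on the first event, $X_{s+1}\in J$ with conditional probability at least $c$. On the second event, the process is alive at the point $H+3$ at some time before $s+T+1$ with conditional probability at least $\frac12$. Hence
$$\P_{s,x}(X_{s+t_0}\in\cdot,\ \tau>s+t_0)\ge c\max(p_1,p_2)\,\nu,$$
which gives (A'1) with $\nu_s=\nu$.

\medskip\noindent\emph{Step 2: (A'2).} We follow the usual argument \cite{CV18,O20}. Fix $t$ and put $w(s,x)=\P_{s,x}(\tau>t)$ for $s\le t$, and $w(s,x)=\1_{x>h(s)}$ for $s>t$. This function is non-decreasing in $x$.

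Returning to $J$ at unit time intervals, we find $\lambda>0$ such that, for every $b>H$ and $r\ge1$, $\P_{H+1}(X_r\ge b,\ \tau_H>r)\ge c_be^{-\lambda r}$ with $c_b>0$. Thus $w(s+r,b)\le c_b^{-1}e^{\lambda r}w(s,H+1)$. Choose $b$ large for this $\lambda$, and let $T_b$ be the first time after $s+1$ at which $X\le b$. Then
$$w(s,x)\le\E_{s,x}[w(T_b,b)]\le c_b^{-1}e^\lambda\sup_{y\ge b}\E_y[e^{\lambda\tau_b}]\;w(s,H+1)\le C\,\P_{s,\nu}(\tau>t).\qedhere$$
\end{proof}

\end{document}
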